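\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}^*}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hx}{\widehat{\mathbf{x}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\fRS}{f_{\rm RS}}

\title{A Short Proof of the Replica Formula\\ for High-Dimensional Generalized Linear Models}
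\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free entropy of a Bayes-optimal generalized linear model with a random data matrix converges to a replica-symmetric formula. This theorem is due to Barbier, Krzakala, Macris, Miolane and Zdeborov\'a. We give a short proof of it in full generality. We reveal the samples one by one, together with a Brownian observation of the signal, and follow the logarithm of the partition function without averaging it. It\^o's formula and the central limit theorem give its increments, and a maximum principle on a finite grid determines its value. The proof requires no Gaussian interpolation, no concentration inequality for the free entropy, and no approximation of the prior, the channel or the matrix. It uses weaker moment assumptions than the original one and gives convergence in $L^1$.

The main part contains the statement and the whole high-dimensional argument. The supplementary part establishes the required facts about two functions of one variable.
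\end{abstract}

\part{Main part}

\section{Introduction}

Many problems in signal processing, statistics and learning ask to recover a long vector from non-linear, noisy functions of its projections. Generalized linear models (GLMs) describe this situation. A signal $\bX\in\R^n$ has i.i.d.\ entries of law $P_0$. The statistician sees a random $m\times n$ matrix $\bPhi$, with rows $\bPhi_\mu$, and the outputs
\begin{equation}\label{eq:model}
Y_\mu=\varphi\Big(\frac{\bPhi_\mu\cdot\bX}{\sqrt n},A_\mu\Big)+\sqrt\Delta\,Z_\mu\,,\qquad 1\le\mu\le m\,,
\end{equation}
where $A_\mu$ and $Z_\mu$ are noise variables. Compressed sensing, real phase retrieval and the teacher-student perceptron are all of this form. When $n\to\infty$ and $m/n\to\alpha\in(0,\infty)$, the replica method predicts the entropy of the outputs, and hence the information they carry about the signal. For the perceptron the prediction goes back to \cite{GD,Gy}. It has been approached in several ways.

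a) \emph{Interpolation.} The general formula is the main theorem of Barbier, Krzakala, Macris, Miolane and Zdeborov\'a \cite[Theorem~1]{BKMMZ}. Their proof uses the adaptive interpolation method \cite{BM}, in which the interpolation path solves a differential equation. It relies on concentration of the free entropy and of the overlap. It is carried out for a bounded prior, a smooth bounded $\varphi$, a Gaussian matrix and $\Delta>0$. Four approximation arguments then lift these restrictions.

b) \emph{Hamilton--Jacobi equations.} Mourrat \cite{Mou} showed how to identify the averaged free entropy of an inference problem with the solution of such an equation; see also \cite{DM}. Chen and Xia \cite{CX} applied this to GLMs with any number of layers. They use a Gaussian interpolation with three parameters and concentration of the free entropy, and they assume a bounded prior, smooth bounded activations and Gaussian matrices. Hamilton--Jacobi equations also appear in recent work on perceptrons without a planted signal \cite{OAI,CM}.

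c) \emph{Adding one sample.} This is a classical step of the cavity method \cite{Mez,Tal}. Reeves and Pfister \cite{RP} combined it with a conditional central limit theorem to prove the formula for the linear Gaussian model, under a single-crossing condition on the prior. Reeves \cite{Ree} used Gaussian side observations and Legendre transforms to postulate formulas for networks of GLMs. For non-planted perceptrons, Camilli, Contucci and Mingione \cite[Proposition~3.5]{CCM} obtain an upper bound by trading samples for a Gaussian field.

The present paper combines b) and c). We give the statistician a fraction $t$ of the samples, and a Gaussian observation of $\bX$ with signal-to-noise ratio $h$. Let $nL$ be the resulting log-partition function and $nQ$ the squared norm of the posterior mean. Informally,
\begin{equation}\label{eq:informal}
\partial_hL=\tfrac12Q\,,\qquad \partial_tL=\alpha\Psi(Q)\,,\qquad Q\text{ is non-decreasing in }t\text{ and }h\,,
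\end{equation}
where $\Psi$ is an explicit convex function. These relations determine $L$ from its values at $t=0$, where the coordinates of the signal decouple.

Two features make the proof short. First, we establish \eqref{eq:informal} for the \emph{random} quantities $L$ and $Q$, up to errors that vanish in $L^1$. We never have to replace $\E\Psi(Q)$ by $\Psi(\E Q)$, so we never have to show that $Q$ or $L$ is close to its mean. Second, a row of $\bPhi$ enters only through the ordinary central limit theorem. Non-Gaussian matrices, discontinuous channels and unbounded priors are therefore treated directly. We use no result from \cite{BKMMZ} or from the other works above.

\section{Main results}

\subsection{Generalized linear estimation: Model and hypotheses}

In \eqref{eq:model}, $\varphi:\R\times\R^{k_A}\to\R$ is measurable, the $A_\mu$ are i.i.d.\ with law $P_A$, and the $Z_\mu$ are i.i.d.\ $\cN(0,1)$. The four objects $\bX,\bPhi,(A_\mu),(Z_\mu)$ are independent. We assume:
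\begin{enumerate}[label=(h\arabic*),noitemsep]
\item $P_0$ is not a Dirac mass, and $\rho:=\E[(X_1^*)^2]<\infty$.
\item $\E[\varphi(\bPhi_\mu\cdot\bX/\sqrt n,A_\mu)^2]$ is bounded uniformly in $n$ and $\mu$.
\item The $\Phi_{\mu i}$ are independent and centered, with variance $1$ and uniformly bounded $\E|\Phi_{\mu i}|^3$.
\item For $P_A$-almost every $a$, the function $\varphi(\cdot,a)$ is continuous Lebesgue-almost everywhere.
\item Either $\Delta>0$, or $\Delta=0$ and $\varphi$ is $\N$-valued.
\end{enumerate}

We write $dy$ for the Lebesgue measure if $\Delta>0$ and for the counting measure on $\N$ if $\Delta=0$. Let $\Pout(y|x)$ be the density of $\varphi(x,A_1)+\sqrt\Delta Z_1$ with respect to $dy$. For some constant $K$,
\begin{equation}\label{eq:channel}
\Pout\le K\,,\qquad \E[Y_\mu^2]\le K\,,\qquad \Pout(y|\cdot)\text{ is continuous almost everywhere, for each }y\,.
\end{equation}
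The last property follows from (h4) by Fubini's theorem and dominated convergence. The channel is called \emph{informative} if, for some $y$, the function $\Pout(y|\cdot)$ is not almost everywhere constant. For the signal, the law of large numbers and a union bound give
\begin{equation}\label{eq:prior}
\E\big|\|\bX\|^2/n-\rho\big|\to0\,,\qquad \|\bX\|_\infty/\sqrt n\to0\ \text{ in probability}.
\end{equation}
The partition function and the averaged free entropy are
\[
\cZ(\bY,\bPhi):=\int dP_0^{\otimes n}(\bx)\prod_{\mu=1}^m\Pout\Big(Y_\mu\Big|\frac{\bPhi_\mu\cdot\bx}{\sqrt n}\Big)\,,\qquad f_n:=\frac1n\E\ln\cZ(\bY,\bPhi)\,.
\]

\subsection{Two scalar channels}

Let $X_0\sim P_0$ and $V,W\sim\cN(0,1)$ be independent. For $r\ge0$ and $q\in[0,\rho]$ define
\begin{align*}
\psi(r)&:=\E\ln\int dP_0(x)\,e^{rxX_0+\sqrt r\,xW-rx^2/2}\,,\\
\Psi(q)&:=\E\int p_q(y)\ln p_q(y)\,dy\,,\qquad\text{where}\quad p_q(y):=\E_W\Pout\big(y\big|\sqrt q\,V+\sqrt{\rho-q}\,W\big)\,.
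\end{align*}
These are the functions $\psi_{P_0}$ and $\Psi_{\Pout}(\cdot\,;\rho)$ of \cite{BKMMZ}. The following facts are proved in Appendix~\ref{app:scalar}.

\begin{proposition}[Scalar free entropies]\label{prop:scalar}
The function $\psi$ is $\mathcal C^1$ on $\R_+$ and $\psi(0)=0$. Moreover $2\psi'$ is non-negative, strictly increasing, and tends to $\rho$ at infinity. The function $\Psi$ is continuous, convex and non-decreasing on $[0,\rho]$, and $\mathcal C^1$ on $[0,\rho)$. It is strictly increasing if $\Pout$ is informative, and constant otherwise.
\end{proposition}

\subsection{Replica-symmetric formula and mutual information}

The potential and its set of critical points are
\begin{align*}
\fRS(q,r)&:=\psi(r)+\alpha\Psi(q)-\frac{rq}2\,,\\
\Gamma&:=\big\{(q,r)\in[0,\rho]\times[0,\infty]\ :\ q=2\psi'(r),\ r=2\alpha\Psi'(q)\big\}\,.
\end{align*}
Here $\psi'(\infty)$, $\Psi'(\rho)$ and $\fRS(q,\infty)$ are defined as limits.

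\begin{theorem}[Replica-symmetric free entropy]\label{th:main}
Assume (h1)--(h5). As $n\to\infty$ with $m/n\to\alpha$, the random variable $\frac1n\ln\cZ(\bY,\bPhi)$ converges in $L^1$, and hence $f_n$ converges, to
\begin{equation}\label{eq:formula}
f_\infty:=\sup_{r\ge0}\,\inf_{q\in[0,\rho]}\fRS(q,r)=\sup_{q\in[0,\rho]}\,\inf_{r\ge0}\fRS(q,r)=\sup_{(q,r)\in\Gamma}\fRS(q,r)\,.
\end{equation}
If $\Pout$ is informative, the last two variational problems have the same optimal couples $(q,r)$.
\end{theorem}

\begin{corollary}[Mutual information]\label{cor:mi}
Under the same hypotheses, $\frac1nI(\bX;\bY|\bPhi)\to\alpha\Psi(\rho)-f_\infty$.
\end{corollary}

\begin{remark}\label{rem:hyp}
Theorem~\ref{th:main} contains \cite[Theorem~1]{BKMMZ}, which concerns $f_n$ and requires a third moment in (h1) and a moment of order $2+\gamma$ in (h2). In \cite{BKMMZ}, hypothesis (h2) is written for $\mu=1$ and used for all rows. This makes no difference when the rows have the same law. When they do not, it has to be read as above: Appendix~\ref{app:rows} shows that a bound on the first row alone does not imply the formula.
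\end{remark}

\section{Methods and proofs}

We prove convergence to the first expression in \eqref{eq:formula}. The rest of Theorem~\ref{th:main} is a statement about $\psi$ and $\Psi$ only, and is proved in Appendix~\ref{app:supinf}. Sections~\ref{sec:side} and~\ref{sec:sample} give a precise form to \eqref{eq:informal}. Section~\ref{sec:max} is deterministic and shows that these relations force the value $f_\infty$.

\subsection{An estimation problem with side information}

Let $\bY'_h:=h\bX+\bB_h$, where $\bB$ is a standard Brownian motion in $\R^n$, independent of everything else. For $0\le k\le m$ and $h\ge0$, let $\cF_{k,h}$ be the $\sigma$-field generated by $(\bPhi_\mu,Y_\mu)_{\mu\le k}$ and $(\bY'_v)_{v\le h}$. By Bayes' rule, the law of $\bX$ given $\cF_{k,h}$ is obtained by normalizing the measure whose total mass is
\[
\cZ_{k,h}:=\int dP_0^{\otimes n}(\bx)\,e^{\bY'_h\cdot\bx-h\|\bx\|^2/2}\prod_{\mu=1}^k\Pout\Big(Y_\mu\Big|\frac{\bPhi_\mu\cdot\bx}{\sqrt n}\Big)\,.
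\]
We write $\langle-\rangle_{k,h}$ for this posterior, $\hx_{k,h}$ for its mean and $\bC_{k,h}$ for its covariance matrix. \emph{Replicas} $\bx^1,\bx^2,\dots$ are conditionally independent samples from it. Each replica has the same joint law with the observations as $\bX$; in particular it satisfies \eqref{eq:prior}. Set
\[
L_{k,h}:=\frac1n\ln\cZ_{k,h}\,,\qquad Q_{k,h}:=\min\Big(\rho,\frac{\|\hx_{k,h}\|^2}n\Big)\,.
\]
Our target is $L_{m,0}=\frac1n\ln\cZ(\bY,\bPhi)$. The truncation at $\rho$ is harmless, because Jensen's inequality gives
\begin{equation}\label{eq:trunc}
\sup_{k,h}\,\E\big|\|\hx_{k,h}\|^2/n-Q_{k,h}\big|\le\E\big(\|\bX\|^2/n-\rho\big)_+\to0\,.
\end{equation}

We recall two classical identities of filtering theory \cite{LS}. Fix $k$. By L\'evy's characterization, $\widetilde\bB_h:=\bY'_h-\int_0^h\hx_{k,v}\,dv$ is a Brownian motion for the filtration $(\cF_{k,h})_{h\ge0}$. For $h>0$, $\cZ_{k,h}$ is a smooth function of $(h,\bY'_h)$ that solves the backward heat equation. Its logarithm has gradient $\hx_{k,h}$ and Hessian $\bC_{k,h}$. It\^o's formula therefore gives
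\begin{equation}\label{eq:ito}
d\ln\cZ_{k,h}=\hx_{k,h}\cdot d\widetilde\bB_h+\tfrac12\|\hx_{k,h}\|^2\,dh\,,\qquad d\hx_{k,h}=\bC_{k,h}\,d\widetilde\bB_h\,.
\end{equation}
These identities can be integrated from $h=0$. Indeed, as $h\to0$ the exponential weight in $\cZ_{k,h}$ tends to $1$ and is bounded by the tight variable $e^{\|\bY'_h\|^2/(2h)}$, so that $(\cZ_{k,h},\hx_{k,h})\to(\cZ_{k,0},\hx_{k,0})$ in probability. Since $\E\|\hx_{k,h}\|^2\le n\rho$, It\^o's isometry yields, for the Frobenius norm,
\begin{equation}\label{eq:budget}
\int_0^\infty\E\|\bC_{k,h}\|_{\rm F}^2\,dh\le n\rho\,.
\end{equation}

\subsection{Free entropy variation with the side information}\label{sec:side}

By \eqref{eq:budget}, the posterior covariance is small at a randomly chosen signal-to-noise ratio. This observation comes from stochastic localization \cite{Eld,EM}. Fix an integer $N\ge1$, and let $\theta$ be uniform on $[0,1/N]$, independent of everything else. We adjoin $\theta$ to all the $\sigma$-fields $\cF_{k,h}$. In Sections~\ref{sec:side} and~\ref{sec:sample},
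\[
h=\theta+s\quad\text{and}\quad h'=\theta+s'\,,\qquad\text{where }s,s'\in[0,N]\text{ are deterministic}.
\]
We write $U\approx U'$ if $\E|U-U'|\to0$ as $n\to\infty$ with $N$ fixed, uniformly in $s,s'$ and in the sample indices $k,k'$. The expectation includes $\theta$ and the replicas.

\begin{lemma}[Side information and the overlap]\label{lem:side}
We have
\begin{enumerate}[label=(\alph*),noitemsep]
\item $L_{k,h}-L_{k,0}\approx\frac12\int_0^hQ_{k,v}\,dv$;
\item $\bx^1\cdot\bx^2/n\approx Q_{k,h}$, for two replicas from $\langle-\rangle_{k,h}$;
\item $(Q_{k,h}-Q_{k',h'})_+\approx0$, whenever $k\le k'$ and $s\le s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate the first identity in \eqref{eq:ito} over $[0,h]$. The stochastic integral has second moment at most $(N+1)n\rho$. Dividing by $n$ and using \eqref{eq:trunc} gives (a).

Write $\hx=\hx_{k,h}$ and $\bC=\bC_{k,h}$. The density of $h$ is at most $N$, so \eqref{eq:budget} gives $\E\|\bC\|_{\rm F}^2\le Nn\rho$. By the Cauchy--Schwarz inequality,
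\begin{align}
\E\big|(\bx^1-\hx)\cdot(\bx^2-\hx)\big|&\le\E\|\bC\|_{\rm F}\le(Nn\rho)^{1/2}\,,\nonumber\\
\E\big|\hx\cdot(\bx^1-\hx)\big|&\le\E\big[(\hx^\intercal\bC\,\hx)^{1/2}\big]\le\E\big[\|\hx\|\,\|\bC\|_{\rm F}^{1/2}\big]\le(n\rho)^{1/2}(Nn\rho)^{1/4}\,.\label{eq:cross}
\end{align}
Both bounds are $o(n)$. Hence $\bx^1\cdot\bx^2/n\approx\|\hx\|^2/n$, and (b) follows from \eqref{eq:trunc}.

Finally let $\hx'=\hx_{k',h'}$. Since $\cF_{k,h}\subset\cF_{k',h'}$,
\[
\|\hx'\|^2-\|\hx\|^2\ge2\,\hx\cdot(\hx'-\hx)=2\,\E\big[\hx\cdot(\bX-\hx)\,\big|\,\cF_{k',h'}\big]\,.
\]
The right-hand side is $o(n)$ in $L^1$ by \eqref{eq:cross}. This gives (c), because $\min(\rho,\cdot)$ is non-decreasing and $1$-Lipschitz.
\end{proof}

\subsection{Free entropy variation with the number of samples}\label{sec:sample}

We start with a tail bound. Let $p$ be a random probability density such that $p\le K$ and $\E\int y^2p\,dy\le K$. On $[0,K]$ the function $u(|\ln u|+\ln^2u)$ is at most a constant times $\sqrt u$. The Cauchy--Schwarz inequality with the weight $1+y^2$ then gives a constant $K'$, depending only on $K$, such that
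\begin{equation}\label{eq:tail}
\E\int_{|y|\ge T}p\,\big(|\ln p|+\ln^2p\big)\,dy\le K'\Big(\int_{|y|\ge T}\frac{dy}{1+y^2}\Big)^{1/2}\qquad\text{for all }T\ge0\,.
\end{equation}
The right-hand side is finite for $T=0$ and vanishes as $T\to\infty$.

This bound applies to $p_q$. Indeed, by \eqref{eq:prior} and Lyapunov's central limit theorem applied conditionally on $\bX$, the variable $\bPhi_1\cdot\bX/\sqrt n$ converges in law to $\sqrt\rho\,V$. By \eqref{eq:channel}, the density of $Y_1$ converges pointwise to $\E\Pout(y|\sqrt\rho\,V)=\E p_q(y)$. Fatou's lemma gives $\E\int y^2p_q\,dy\le K$.

\begin{lemma}[Adding samples]\label{lem:sample}
We have $L_{k,h}-L_{0,h}\approx\frac1n\sum_{l=0}^{k-1}\Psi(Q_{l,h})$.
\end{lemma}

\begin{proof}
\emph{Step 1: A martingale decomposition.} The density of $Y_{l+1}$ given $\cF_{l,h}$ and $\bPhi_{l+1}$ is
\[
p(y):=\big\langle\Pout(y\,|\,\bPhi_{l+1}\cdot\bx/\sqrt n)\big\rangle_{l,h}\,,\qquad\text{and}\qquad \xi_l:=\ln\frac{\cZ_{l+1,h}}{\cZ_{l,h}}=\ln p(Y_{l+1})\,.
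\]
By \eqref{eq:channel}, the bound \eqref{eq:tail} applies to $p$. Thus $\E[\xi_l^2]=\E\int p\ln^2p\,dy$ is bounded by a constant. The variables $\xi_l-\E[\xi_l|\cF_{l,h}]$ are martingale differences, so their sum over $l<k$ is $O(\sqrt n)$ in $L^2$. It remains to prove that $\E[\xi_l|\cF_{l,h}]\approx\Psi(Q_{l,h})$. With $\cF=\cF_{l,h}$ and $Q=Q_{l,h}$, this reads
\begin{equation}\label{eq:onestep}
\int\E\big[p(y)\ln p(y)\,\big|\,\cF\big]\,dy\approx\int\E_V\big[p_Q(y)\ln p_Q(y)\big]\,dy\,.
\end{equation}
To obtain uniformity, we let $l$ and $s$ depend on $n$ in an arbitrary way.

\emph{Step 2: Moments of $p(y)$.} Fix $y$ and an integer $j\ge1$, and put $\Pi(u_1,\dots,u_j):=\prod_{a=1}^j\Pout(y|u_a)$. Let $\Sigma_q$ be the $j\times j$ matrix with $\rho$ on the diagonal and $q$ elsewhere. The row $\bPhi_{l+1}$ is independent of $\cF$, so
\[
\E[p(y)^j|\cF]=\Big\langle\E_{\bPhi_{l+1}}\Pi\Big(\frac{\bPhi_{l+1}\cdot\bx^1}{\sqrt n},\dots,\frac{\bPhi_{l+1}\cdot\bx^j}{\sqrt n}\Big)\Big\rangle_{l,h}\,,\qquad
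\E_V[p_q(y)^j]=\int\Pi\,d\cN(0,\Sigma_q)=:\kappa(q)\,.
\]
For every $q\in[0,\rho]$, each marginal of $\cN(0,\Sigma_q)$ has a density. By \eqref{eq:channel}, $\Pi$ is therefore bounded and continuous $\cN(0,\Sigma_q)$-almost everywhere. In particular $\kappa$ is continuous on $[0,\rho]$.

Consider first deterministic vectors $\bx^1,\dots,\bx^j\in\R^n$ and numbers $q_n\in[0,\rho]$ such that
\begin{equation}\label{eq:cltcond}
\max_a\frac{\|\bx^a\|_\infty}{\sqrt n}+\max_{a,b}\Big|\frac{\bx^a\cdot\bx^b}n-(\Sigma_{q_n})_{ab}\Big|\to0\,.
\end{equation}
Then $n^{-3/2}\sum_i|x_i^a|^3\to0$. Along any subsequence where $q_n\to q$, (h3) and Lyapunov's theorem show that $(\bPhi_{l+1}\cdot\bx^a/\sqrt n)_{a\le j}$ converges in law to $\cN(0,\Sigma_q)$. Hence $\E_{\bPhi_{l+1}}\Pi(\cdots)-\kappa(q_n)\to0$.

Since this holds for all deterministic sequences, it holds in probability for random ones that satisfy \eqref{eq:cltcond} in probability. By \eqref{eq:prior} and Lemma~\ref{lem:side}(b), the replicas do so with $q_n=Q$. As $\Pi$ is bounded, we obtain
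\begin{equation}\label{eq:chi}
\E[\chi(p(y))|\cF]-\E_V\chi(p_Q(y))\to0\quad\text{in }L^1\,,\qquad\text{for }\chi(u)=u^j\,.
\end{equation}

\emph{Step 3: From moments to entropy.} By Weierstrass' theorem on $[0,K]$, \eqref{eq:chi} also holds for $\chi(u)=u\ln u$. We integrate it over $|y|<T$ by dominated convergence. By \eqref{eq:tail}, the contribution of $|y|\ge T$ to each side of \eqref{eq:onestep} tends to $0$ in $L^1$ as $T\to\infty$, uniformly in $n$. This proves \eqref{eq:onestep}.
\end{proof}

\subsection{A maximum principle}\label{sec:max}

Consider the grid $\Lambda_N:=\{0,\frac1N,\dots,1\}\times\{0,\frac1N,\dots,N\}$. Two of its points are \emph{neighbours} if they are at distance $1/N$. The next statement is a discrete version of the Hopf--Lax formula. Its proof examines a point of contact with a test function, as is customary for viscosity solutions \cite{CL,DM}.

\begin{proposition}[Maximum principle]\label{prop:max}
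For every $\eta>0$ there exists $N$ with the following property. Let $c\in\R$, $L:\Lambda_N\to\R$ and $Q:\Lambda_N\to[0,\rho]$. Suppose that for all neighbours $z=(t,s)$ and $z'=(t',s')$,
\begin{equation}\label{eq:sub}
L(z')-L(z)\ge\alpha(t'-t)\Psi(Q(z))+\tfrac12(s'-s)Q(z)-N^{-2}\,,
\end{equation}
and that for all $s\in\{0,\frac1N,\dots,N\}$,
\begin{equation}\label{eq:bdry}
|L(0,s)-\psi(s)|\le\frac\rho N\,,\qquad -\frac\rho N\le L(1,s)-c\le\frac{\rho s}2+\frac\rho N\,.
\end{equation}
Then $|c-f_\infty|\le\eta$.
\end{proposition}

\begin{proof}
Set $\epsilon:=\eta/(2\rho^2)$. For $(t,s)\in[0,1]\times\R_+$ define
\[
G(t,s):=\max_{q\in[0,\rho]}\Big\{\frac{sq}2-\alpha(1-t)\Psi(q)-\epsilon q^2\Big\}\,.
\]
Since $\Psi$ is convex, the maximizer $b(t,s)$ is unique, and it is therefore continuous in $(t,s)$. Since $\Psi$ is non-decreasing, $b(t,0)=0$. Since $\Psi$ is bounded, $b(t,s)\to\rho$ as $s\to\infty$, uniformly in $t$. In particular $b$ is uniformly continuous. Below, $o(\cdot)$ refers to $N\to\infty$ and is uniform in $c,L,Q$ and in the grid points.

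Using $q=b(z')$ as a candidate in the definition of $G(z)$ gives
\[
G(z')-G(z)\le\alpha(t'-t)\Psi(b(z'))+\tfrac12(s'-s)b(z')\,.
\]
Subtract this from \eqref{eq:sub}, and replace $b(z')$ by $b(z)$ using uniform continuity. For $D:=L-G$ and all neighbours $z,z'$, we get
\begin{equation}\label{eq:D}
D(z')-D(z)\ge\alpha(t'-t)\big[\Psi(Q(z))-\Psi(b(z))\big]+\tfrac12(s'-s)\big[Q(z)-b(z)\big]-o(1/N)\,.
\end{equation}

$\bullet$ \textbf{The maximum of $D$ is conserved.} Let $M(t):=\max_sD(t,s)$, and let $z=(t,s)$ attain this maximum. If $s<N$, take $z'=(t,s+\frac1N)$ in \eqref{eq:D}. The left-hand side is non-positive, so $Q(z)\le b(z)+o(1)$. This also holds if $s=N$, because then $b(z)=\rho-o(1)$. If $s>0$, the choice $z'=(t,s-\frac1N)$ gives in the same way $Q(z)\ge b(z)-o(1)$. This also holds if $s=0$, because then $b(z)=0$. Thus
\[
Q(z)=b(z)+o(1)\,.
\]
Now take $z'=(t',s)$ with $|t'-t|=1/N$. By \eqref{eq:D} and the uniform continuity of $\Psi$,
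\[
M(t')\ge D(z')\ge M(t)-o(1/N)\,.
\]
The roles of $t$ and $t'$ can be exchanged, so $|M(t')-M(t)|=o(1/N)$. Summing over $N$ steps gives $M(1)=M(0)+o(1)$.

$\bullet$ \textbf{The two endpoints.} We have $G(1,0)=0$ and $G(1,s)\ge\rho s/2-\epsilon\rho^2$. By \eqref{eq:bdry},
\[
c-o(1)\le M(1)\le c+\epsilon\rho^2+o(1)\,.
\]
Let $g(r):=\min_q\fRS(q,r)$. This function is continuous, and $g(r)\le\fRS(\rho,r)\le\alpha\Psi(\rho)$. Its maximum over $\{0,\frac1N,\dots,N\}$ therefore tends to $\sup g=f_\infty<\infty$. Moreover
\[
\psi(s)-G(0,s)=\min_{q\in[0,\rho]}\big\{\fRS(q,s)+\epsilon q^2\big\}\in\big[g(s),\,g(s)+\epsilon\rho^2\big]\,.
\]
By \eqref{eq:bdry} again, $f_\infty-o(1)\le M(0)\le f_\infty+\epsilon\rho^2+o(1)$. Altogether $|c-f_\infty|\le\epsilon\rho^2+o(1)$, which is at most $\eta$ for large $N$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{th:main}]
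Fix $\eta>0$ and take $N$ from Proposition~\ref{prop:max}. For $(t,s)\in\Lambda_N$ set
\[
L(t,s):=L_{\lfloor tm\rfloor,\,\theta+s}\,,\qquad Q(t,s):=Q_{\lfloor tm\rfloor,\,\theta+s}\,,\qquad c:=L_{m,0}\,.
\]
We check that each of the finitely many conditions \eqref{eq:sub} and \eqref{eq:bdry} holds with probability tending to $1$ as $n\to\infty$.

Let $z,z'$ be neighbours, with corresponding indices $(k,h)$ and $(k',h')$. Note that $(k'-k)/n\to\alpha(t'-t)$. By Lemmas~\ref{lem:side}(a) and~\ref{lem:sample},
\begin{multline*}
L(z')-L(z)-\alpha(t'-t)\Psi(Q(z))-\tfrac12(s'-s)Q(z)\\
\approx\begin{cases}
\frac12\int_h^{h'}(Q_{k,v}-Q_{k,h})\,dv&\text{if }s'>s,\\[2pt]
\frac12\int_{h'}^{h}(Q_{k,h}-Q_{k,v})\,dv&\text{if }s'<s,\\[2pt]
\frac1n\sum_{k\le l<k'}\big(\Psi(Q_{l,h})-\Psi(Q_{k,h})\big)&\text{if }t'>t,\\[2pt]
\frac1n\sum_{k'\le l<k}\big(\Psi(Q_{k,h})-\Psi(Q_{l,h})\big)&\text{if }t'<t.
\end{cases}
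\end{multline*}
In the integrals, $v-\theta$ ranges over a deterministic subinterval of $[0,N]$. In each difference, the first term has the larger indices. Lemma~\ref{lem:side}(c) thus shows that the negative part of the right-hand side tends to $0$ in $L^1$. In the last two cases we also use that $\Psi$ is non-decreasing and uniformly continuous on $[0,\rho]$. This gives \eqref{eq:sub}.

Conditionally on $\theta$, $L(0,s)$ is an average of $n$ i.i.d.\ integrable variables with mean $\psi(\theta+s)$. This mean is within $\rho/(2N)$ of $\psi(s)$, so the law of large numbers gives the first condition in \eqref{eq:bdry}. The second one follows from Lemma~\ref{lem:side}(a), since
\[
L(1,s)-c\approx\frac12\int_0^{\theta+s}Q_{m,v}\,dv\in\Big[0,\ \frac{\rho s}2+\frac\rho{2N}\Big]\,.
\]

By Proposition~\ref{prop:max}, $\mathbb P(|L_{m,0}-f_\infty|>\eta)\to0$ for every $\eta>0$. Finally, the bound on $\E[\xi_l^2]$ in Step~1 of Lemma~\ref{lem:sample} is also valid at $h=0$. Hence $L_{m,0}=\frac1n\sum_{l<m}\xi_l$ is bounded in $L^2$, and the convergence holds in $L^1$.
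\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mi}]
We have
\[
\frac1nI(\bX;\bY|\bPhi)=\frac1n\sum_{\mu=1}^m\E\ln\Pout\Big(Y_\mu\Big|\frac{\bPhi_\mu\cdot\bX}{\sqrt n}\Big)-f_n\,.
\]
Steps 2 and 3 of Lemma~\ref{lem:sample} apply with $\cF=\sigma(\bX)$, all replicas equal to $\bX$, and $Q=\rho$. They show that each term of the sum tends to $\Psi(\rho)$, uniformly in $\mu$.
\end{proof}

\part{Supplementary information}
\appendix

\section{Properties of the scalar channels: Proof of Proposition~\ref{prop:scalar}}\label{app:scalar}

\subsection{The Gaussian channel}

Apply \eqref{eq:ito} with $n=1$ and $k=0$, so that $\psi(r)=\E\ln\cZ_{0,r}$. Writing $\widehat x_h$ and $C_h$ for the posterior mean and variance, we get
\[
\psi(r)=\frac12\int_0^r\E[\widehat x_h^2]\,dh\,,\qquad \E[\widehat x_h^2]=(\E X_1^*)^2+\int_0^h\E[C_v^2]\,dv\,.
\]
The posterior is equivalent to $P_0$, which is not a Dirac mass, so $C_v>0$. Hence $2\psi'(h)=\E[\widehat x_h^2]$ is continuous and strictly increasing. It tends to $\rho$, because
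\[
\rho-\E[\widehat x_h^2]=\E[(X_1^*-\widehat x_h)^2]\le\E[(X_1^*-Y'_h/h)^2]=1/h\,.
\]

\subsection{The non-linear channel}

We use the classical martingale argument for the convexity of entropy along the heat flow. By \eqref{eq:tail}, the integral defining $\Psi$ converges absolutely. Values of $y$ for which $\Pout(y|\cdot)$ vanishes almost everywhere contribute nothing, and we discard them.

Fix $y$, and let $\beta$ be a standard Brownian motion. For $q<\rho$, the function $u(q,x):=\E\Pout(y|x+\sqrt{\rho-q}\,W)$ is positive and smooth, and it solves the backward heat equation. So $U_q:=u(q,\beta_q)$ and $U'_q:=\partial_xu(q,\beta_q)$ are continuous martingales, bounded on compact subintervals of $[0,\rho)$, and $dU_q=U'_q\,d\beta_q$. We have $U_q\le K$, and $U_q\to U_\rho:=\Pout(y|\beta_\rho)$ as $q\to\rho$ by martingale convergence. It\^o's formula gives, for $q\in[0,\rho]$,
\[
\E[U_q\ln U_q]=U_0\ln U_0+\frac12\int_0^q\E\Big[\frac{(U'_v)^2}{U_v}\Big]dv\,.
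\]
To justify this, stop before time $\rho$ and before $U$ reaches a small positive level. Then remove the stopping, by bounded convergence on the left and monotone convergence on the right. Since $U_q$ has the law of $p_q(y)$, integration over $y$ yields
\[
\Psi(q)=\Psi(0)+\frac12\int_0^qJ(v)\,dv\,,\qquad J(v):=\int\E\Big[\frac{(U'_v)^2}{U_v}\Big]dy\ge0\,.
\]
The map $(u,u')\mapsto(u')^2/u$ is convex on $(0,\infty)\times\R$. By Jensen's inequality, $\E[(U'_v)^2/U_v]$ and $J(v)$ are non-decreasing in $v$. Both are integrable on $[0,\rho]$, hence finite on $[0,\rho)$. Thus $\Psi$ is continuous, non-decreasing and convex.

For $q<\rho$, the continuous non-negative submartingale $(U'_v)^2/U_v$ is uniformly integrable on $[0,q]$, so its mean is continuous there. This mean is dominated by its value at $v=q$, which is integrable in $y$. Hence $J$ is continuous, and $\Psi$ is $\mathcal C^1$ on $[0,\rho)$.

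If $\Pout$ is not informative, then $J=0$ and $\Psi$ is constant. Conversely, suppose that $\Psi$ is not strictly increasing. Then $J(q)=0$ for some $q\in(0,\rho)$, so $u(q,\cdot)$ is constant for $dy$-almost every $y$. Gaussian convolution is injective on $L^\infty(\R)$, so $\Pout(y|\cdot)$ is almost everywhere constant for these $y$. If $\Delta=0$, this covers every $y$. If $\Delta>0$, it extends to every $y$ by continuity of $\Pout$ in $y$. Thus $\Pout$ is not informative.\qed

\section{The sup-inf formulas}\label{app:supinf}

We prove the equalities in \eqref{eq:formula} and the last assertion of Theorem~\ref{th:main}, using only Proposition~\ref{prop:scalar}. The first equality is an instance of Toland's duality \cite{Tol}. Let
\[
a(q):=\inf_{r\ge0}\fRS(q,r)\,,\qquad g(r):=\min_{q\in[0,\rho]}\fRS(q,r)\,.
\]
Since $2\psi'$ increases strictly to $\rho$, the function $\fRS(q,\cdot)$ has a unique minimizer $r(q)\in[0,\infty]$, which is infinite exactly when $q=\rho$. The optimal couples of $\sup_q\inf_r\fRS$ are the couples $(q,r(q))$ where $q$ maximizes $a$. By convexity of $\psi$ and $\Psi$,
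\begin{align}
q=2\psi'(r),\ r\in[0,\infty]\quad&\Longrightarrow\quad r=r(q)\ \text{ and }\ \fRS(q,r)=a(q)\,,\label{eq:B1}\\
r=2\alpha\Psi'(q)<\infty\quad&\Longrightarrow\quad\fRS(q,r)=g(r)\,.\label{eq:B2}
\end{align}

$\bullet$ \textbf{Exchanging $q$ and $r$.} By \eqref{eq:B1}, $g(r)\le a(2\psi'(r))$ for all $r\ge0$. By \eqref{eq:B2}, $a(q)\le g(2\alpha\Psi'(q))$ for all $q<\rho$. Also $a(\rho)\le a(q)+\alpha(\Psi(\rho)-\Psi(q))$, so letting $q\to\rho$ gives $a(\rho)\le\sup g$. Hence $\sup a=\sup g$.

$\bullet$ \textbf{Critical points.} By \eqref{eq:B1}, $\sup_\Gamma\fRS\le\sup a$. As an infimum of continuous functions, $a$ is upper semicontinuous and attains its maximum. Let $q$ be any maximizer, and put $r:=2\alpha\Psi'(q)$ and $q':=2\psi'(r)$. If $r=\infty$, then $q=\rho=q'$. If $r<\infty$, then
\[
a(q)\le\fRS(q,r)=g(r)\le\fRS(q',r)=a(q')\le a(q)\,,
\]
so all these numbers are equal. When $0<r<\infty$, this shows that $r$ is an interior minimizer of $\fRS(q,\cdot)$, whence $q=q'$. When $r=0$, it shows that $\Psi(q)=\Psi(q')$, whence $q=q'$ if $\Pout$ is informative.

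For an informative channel we conclude that $(q,r)\in\Gamma$, and $r=r(q)$ by \eqref{eq:B1}. Thus $\sup_\Gamma\fRS=\max a$, and every optimal couple of $\sup_q\inf_r\fRS$ maximizes $\fRS$ over $\Gamma$. Conversely, by \eqref{eq:B1}, a maximizer $(q,r)$ over $\Gamma$ satisfies $r=r(q)$ and $a(q)=\max a$, so it is an optimal couple.

For a non-informative channel, $\Psi'=0$. Then $r=0$ above, and $(q',0)$ is a point of $\Gamma$ where $\fRS$ equals $\max a$. Again $\sup_\Gamma\fRS=\max a$.\qed

\section{On the moment hypothesis (h2)}\label{app:rows}

We justify the last sentence of Remark~\ref{rem:hyp}. Let $P_0$ be uniform on $\{-1,1\}$. Let the first row of $\bPhi$ be standard Gaussian, and let the other entries be uniform on $\{-1,1\}$. Take $\Delta=0$ and $P_A$ uniform on $(0,1)$. Define $\varphi(\sqrt j,a):=\lceil2^{4^j}|a|\rceil$ for integers $j\ge1$, and $\varphi(x,a):=0$ for all other $x$.

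Hypotheses (h1) and (h3)--(h5) hold, and $Y_1=0$ almost surely, so every moment condition on the first row is satisfied. Here $\Psi=0$ and $f_\infty=0$. For $\mu\ge2$, however, $\bPhi_\mu=\bX$ with probability $2^{-n}$, and on this event $Y_\mu$ is uniform over $2^{4^n}$ values. Therefore
\[
-nf_n=H(\bY|\bPhi)\ge H(\bY|\bPhi,\bX)\ge(m-1)\,2^n\ln2\,,
\]
and $f_n\to-\infty$.

\begin{thebibliography}{99}\small

\bibitem{GD} E.~Gardner and B.~Derrida. Three unfinished works on the optimal storage capacity of networks. \emph{J. Phys. A}, 22:1983--1994, 1989.

\bibitem{Gy} G.~Gy\"orgyi. First-order transition to perfect generalization in a neural network with binary synapses. \emph{Phys. Rev. A}, 41:7097--7100, 1990.

\bibitem{BKMMZ} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane and L.~Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci. USA}, 116:5451--5460, 2019. arXiv:1708.03395.

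\bibitem{BM} J.~Barbier and N.~Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields}, 174:1133--1185, 2019. arXiv:1705.02780.

\bibitem{Mou} J.-C.~Mourrat. Hamilton--Jacobi equations for mean-field disordered systems. arXiv:1811.01432, 2018.

\bibitem{DM} T.~Dominguez and J.-C.~Mourrat. \emph{Statistical mechanics of mean-field disordered systems: a Hamilton--Jacobi approach}. arXiv:2311.08976, 2023.

\bibitem{CX} H.-B.~Chen and J.~Xia. Free energy of multi-layer generalized linear models. arXiv:2108.12615, 2021.

\bibitem{OAI} OpenAI. The free energy of the Ising random perceptron. Preprint, github.com/openai/math, 2026.

\bibitem{CM} H.-B.~Chen and J.-C.~Mourrat. On Hamilton--Jacobi equations and perceptron models. arXiv:2611.20870, 2026.

\bibitem{Mez} M.~M\'ezard. The space of interactions in neural networks: Gardner's computation with the cavity method. \emph{J. Phys. A}, 22:2181--2190, 1989.

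\bibitem{Tal} M.~Talagrand. \emph{Mean Field Models for Spin Glasses. Volume I: Basic Examples}. Springer, 2011.

\bibitem{RP} G.~Reeves and H.~D.~Pfister. The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact. arXiv:1607.02524, 2016.

\bibitem{Ree} G.~Reeves. Additivity of information in multilayer networks via additive Gaussian noise transforms. arXiv:1710.04580, 2017.

\bibitem{CCM} F.~Camilli, P.~Contucci and E.~Mingione. The replica-symmetric formula for the Shcherbina--Tirozzi model. arXiv:2612.04291, 2026.

\bibitem{LS} R.~S.~Liptser and A.~N.~Shiryaev. \emph{Statistics of Random Processes I: General Theory}. Second edition, Springer, 2001.

\bibitem{Eld} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 176:737--755, 2020.

\bibitem{EM} A.~El~Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709, 2021.

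\bibitem{CL} M.~G.~Crandall and P.-L.~Lions. Two approximations of solutions of Hamilton--Jacobi equations. \emph{Math. Comp.}, 43:1--19, 1984.

\bibitem{Tol} J.~F.~Toland. Duality in nonconvex optimization. \emph{J. Math. Anal. Appl.}, 66:399--415, 1978.

\end{thebibliography}

\end{document}
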